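\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[page]{appendix}
\usepackage[margin=1.2in]{geometry}

\newcommand{\me}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\E}{E}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{\bfseries Encouragement and Free-Riding in Strategic Exploration: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li (2021) shows that a game of exploration on a Brownian landscape has a unique symmetric Markov perfect equilibrium, and determines exactly when encouragement overcomes free-riding as the team grows. We give a short, self-contained proof. An equilibrium payoff lies between the value of exploring a stretch of the landscape alone and the value of having it revealed for free. This bound yields both the smoothness of the payoff and its boundary conditions. The comparative statics then follow from a single integral, in which the equilibrium appears as the cooperative solution of a smaller team. The proof also shows that uniqueness can fail when the cooperative payoff is infinite.
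\end{abstract}

\section{Introduction}

A discovery helps everyone who learns of it, while its cost falls on whoever went looking. A new member therefore gives a research team both a reason to work harder and an excuse to wait. Which force wins as the team grows?

Li (2021) answers this question for a game in which players divide their resources between exploring a Brownian path and exploiting the best point found so far. The main result has two parts. First, there is a unique symmetric Markov perfect equilibrium (MPE), and it is explicit. Second, its payoff and its region of full exploration grow without bound with the team if and only if returns to cooperation are increasing and the discount rate is below an explicit threshold.\footnote{These are Proposition 5 and Corollary 3 of that paper, supplemented by its Corollaries 2 and 4. We use the numbering of the version dated December 12, 2023.}

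The original argument runs through thirteen lemmas. It obtains the smoothness of payoffs from boundary value problems, the reflection condition from a martingale decomposition, and smooth pasting and the Bellman equation from two further perturbation arguments. It then uses an exponential moment estimate, a comparison lemma for second-order equations, and limits of closed-form expressions. We prove the same result, with the same strategies and deviations, from three observations.

The first concerns uniqueness. Fix a stretch of the landscape. A player can explore it herself, and in equilibrium she cannot do better than to have it revealed instantly at no cost. One comparison bounds the curvature of her payoff from above and the other bounds it from below. Hence the payoff has no kinks, whatever the set of states at which exploration stops. The same bound, applied at the boundary, gives the reflection condition.

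The second concerns existence. Whenever the best known quality has risen by one unit, the game restarts on a larger scale. This gives a linear equation in one unknown, which replaces the moment estimate.

The third concerns comparative statics. The logarithmic derivative of the payoff solves the same first-order equation for a single agent, for a planner, and in equilibrium. Only the team size entering the equation differs. In equilibrium it is the true size capped by a function that does not depend on the number of players. Encouragement prevails exactly when this cap is infinite at the most promising state.

\subsection{Related Literature}

We draw on two strands of work. The first is strategic experimentation, which begins with Bolton and Harris (1999) and Keller, Rady, and Cripps (2005). The way we read a symmetric strategy off the Bellman equation comes from these papers. Brownian landscapes are due to Callander (2011), and Cetemen, Urgun, and Yariv (2021) study a related game with irreversible exit. The model used here, and the content of Propositions~\ref{prop:coop} and~\ref{prop:sym} and Corollaries~\ref{cor:size} and~\ref{cor:large} apart from the integral representation, belong to Li (2021). We know of no proof other than Li's. That proof already uses the logarithmic derivative of payoffs in several places, and our bound on deviations is the same standard application of It\^o's formula.

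The second strand is the regularity theory of optimal stopping and control. Exit-time inequalities are read as convexity in natural scale by Dynkin and Yushkevich (1969) and Dayanik and Karatzas (2003). It is classical that a function which is both semiconvex and semiconcave has a Lipschitz derivative (Cannarsa and Sinestrari, 2004). Jacka and Norgilas (2017) and Federico, Ferrari, and Rosestolato (2025) derive smooth pasting by related arguments, and the reflection condition is familiar from Shepp and Shiryaev (1993). Our contribution is to notice that every symmetric equilibrium of this game supplies both curvature bounds at once. No result from these two strands is assumed below. We use only textbook facts about Brownian motion, It\^o's formula, and ordinary differential equations.

\section{The Exploration Game}

Technologies are indexed by $x\ge0$. Let $B$ be a standard Brownian motion with filtration $(\mathcal F_x)$, and let $\mu\in\R$ and $\sigma>0$. From an initial state $(a,s)\in\R_+\times\R$, the quality of technology $x$, the best quality up to $x$, and the \emph{gap} are
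\[
Y_x=s-a+\mu x+\sigma B_x,\qquad S_x=\max\Bigl\{s,\max_{y\le x}Y_y\Bigr\},\qquad A_x=S_x-Y_x .
\]
We index these processes by technology rather than by date, so the players do not affect them.

At date $t$, each of $N$ players devotes a fraction of her resource to exploration. The sum of the fractions is the \emph{intensity} $K_t$, and the \emph{frontier} is $X_t=\int_0^tK_z\dd z$. Players see the landscape up to the frontier: each $X_t$ is a stopping time of $(\mathcal F_x)$, and actions are progressively measurable for $(\mathcal F_{X_t})$. A player who chooses the fractions $\ell_t\in[0,1]$ earns
\[
\E\int_0^\infty r\me^{-rt}(1-\ell_t)\,\me^{S_{X_t}}\dd t ,
\]
where $r>0$. Raising $s$ only rescales payoffs by $\me^s$, so we always start from $s=0$.

A \emph{Markov strategy} is a right-continuous, piecewise Lipschitz function $k:\R_+\to[0,1]$ of the current gap. When the intensity is such a function $K(\cdot)$, the frontier solves $\dot X_t=K(A_{X_t})$. It then reaches $x$ at date $\int_0^x\mathrm{d}y/K(A_y)$, and it cannot leave a gap at which $K$ vanishes.\footnote{If $K(a)=0$, then $1/K$ is not integrable to the right of $a$. The local time of $A$ at its starting point is immediately positive, so the occupation-time formula makes the integral infinite for every $x>0$. As is implicit in Li (2021), a profile has payoffs only if its frontier is defined. For the candidate equilibria and the deviations that we construct, the frontier is obtained by inverting this integral.} Continuation play thus inherits the strong Markov property of $(A,S)$.

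A Markov strategy $k$ is a \emph{symmetric MPE} if, from every gap, it is optimal among all action processes against opponents of total intensity $(N-1)k$. This makes sense for every real $N>1$, and we follow Li in allowing such values. Put
\[
\theta=\frac{2\mu}{\sigma^2},\qquad \rho=\frac{\sigma^2}{2r},\qquad \beta(a,u)=\rho\bigl(u''(a)-\theta u'(a)\bigr),
\]
so that $r\beta$ is the generator of $A$ away from zero. The landscape has \emph{increasing returns to cooperation} if $\theta>-1$, and we then write $\widehat N=1/(\rho(1+\theta))$. We impose Li's standing assumption only where stated.

\begin{assumption}\label{asm}
$N\rho(1+\theta)<1$.
\end{assumption}

\section{Joint Maximization of Average Payoffs}

One formula describes both the cooperative solution and the equilibrium. Under Assumption~\ref{asm}, for a continuous function $n:[0,1]\to(0,N]$, define
\begin{equation}\label{eq:master}
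\alpha(y\mid n)=\int_y^1\frac{\mathrm{d}p}{\dfrac1{\rho\,n(p)}-p(p+\theta)},\qquad
U(a\mid n)=\exp\int_0^1\bigl(\alpha(y\mid n)-a\bigr)^+\dd y .
\end{equation}
Since $p(p+\theta)$ is convex, the denominator is at least
\[
\delta=\frac1{\rho N}-(1+\theta)^+>0 .
\]
Both expressions in \eqref{eq:master} are nondecreasing in $n$. Moreover, if $n\le m$ and $n\ne m$, then looking at $y$ near zero gives
\begin{equation}\label{eq:strict}
\alpha(0\mid n)<\alpha(0\mid m),\qquad U(a\mid n)<U(a\mid m)\quad\text{for }a<\alpha(0\mid m).
\end{equation}

A planner chooses a common action $\ell_t$, with $K_t=N\ell_t$. Her value $U_N^*(a)$ is defined for every real $N>0$. It is nondecreasing in $N$, because a larger team can reproduce any intensity with a smaller $\ell_t$.

\begin{proposition}[Cooperative Solution]\label{prop:coop}
Under Assumption~\ref{asm}, it is optimal to explore fully at gaps below $a_N^*=\alpha(0\mid N)$ and not at all otherwise. The value is $U_N^*=U(\,\cdot\mid N)$.
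\end{proposition}

\section{The Strategic Problem}

Let $N>1$. Neither lemma in this section requires Assumption~\ref{asm}.

\begin{lemma}[Two-Sided Bound]\label{lem:bound}
Let a symmetric MPE have a finite payoff function $u$. Then $u\ge1$ and $u$ is nonincreasing. Start from gap $a$, let $\xi$ be the first exit of $Y$ from a bounded open interval containing $Y_0$, and put $V=\me^{S_\xi}u(A_\xi)$. Then
\[
\E[\me^{-r\xi}V]\le u(a)\le \E[V].
\]
\end{lemma}

The left side is the value of exploring up to $\xi$ without help. The right side is the value of being moved there for free.

To describe the equilibria, let $F$ be the unique solution on $\R_+$ of
\begin{equation}\label{eq:ivp}
\rho(F''+\theta F')=\max\{1,F/N\},\qquad F(0)=1,\quad F'(0)=0 .
\end{equation}
Its argument will be the distance from the stopping threshold. Until it reaches $N$, the function $F$ coincides with
\[
G(z)=1+\frac1\rho\int_0^z\phi_\theta(y)\dd y,\qquad \phi_\theta(y)=\frac{1-\me^{-\theta y}}{\theta},\quad \phi_0(y)=y,
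\]
which solves $\rho(G''+\theta G')=1$. Since $(\me^{\theta z}F')'\ge(\me^{\theta z}G')'$, we have $F'\ge G'$. Both functions therefore increase strictly to infinity.

\begin{lemma}[Equilibrium Characterization]\label{lem:char}
A Markov strategy $k$ is a symmetric MPE with finite payoff function $u$ if and only if, for some $b>0$ with $F'(b)=F(b)$,
\begin{equation}\label{eq:char}
u(a)=F\bigl((b-a)^+\bigr),\qquad k(a)=\min\Bigl\{1,\frac{u(a)-1}{N-1}\Bigr\}.
\end{equation}
\end{lemma}

\section{Symmetric Equilibrium}

For $p\in[0,1]$, define the \emph{cap} and the \emph{effective team size}
\[
\nu(p)=\inf\{G(z):z\ge0,\ G'(z)=pG(z)\},\qquad n_N(p)=\min\{\nu(p),N\},
\]
with $\inf\emptyset=+\infty$. The cap does not depend on $N$.

\begin{proposition}[Symmetric Equilibrium]\label{prop:sym}
Let $N>1$ satisfy Assumption~\ref{asm}. There is exactly one symmetric MPE. It has thresholds $0\le a_N^\dagger<\tilde a_N$, with $a_1^*<\tilde a_N<a_N^*$, and is given by
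\[
k_N^\dagger(a)=
\begin{cases}
1,& 0\le a<a_N^\dagger,\\[2pt]
\dfrac1{(N-1)\rho}\displaystyle\int_0^{\tilde a_N-a}\phi_\theta(z)\dd z,& a_N^\dagger\le a<\tilde a_N,\\[8pt]
0,& a\ge\tilde a_N .
\end{cases}
\]
Its payoff $U_N^\dagger$ is the only $C^1$ function that
\begin{itemize}
\item equals $1$ on $[\tilde a_N,\infty)$;
\item equals $1+(N-1)k_N^\dagger\in(1,N)$ and solves $\beta(a,u)=1$ on $(a_N^\dagger,\tilde a_N)$;
\item exceeds $N$ and solves $\beta(a,u)=u/N$ on $(0,a_N^\dagger)$.
\end{itemize}
Moreover, $\tilde a_N=\alpha(0\mid n_N)$ and $U_N^\dagger=U(\,\cdot\mid n_N)$, and $a_N^\dagger>0$ if and only if $N<\nu(1)$.
\end{proposition}

The equilibrium is thus described by the planner's formula with $n_N$ in place of $N$. Appendix~\ref{app:explicit} recovers Li's closed forms.

\subsection{Symmetric Equilibrium: Comparative Statics}

An additional player matters only as long as the team is below the cap.

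\begin{corollary}\label{cor:size}
Consider team sizes that satisfy Assumption~\ref{asm}. Over those with $a_N^\dagger>0$, the threshold $\tilde a_N$ rises strictly and $U_N^\dagger$ rises weakly with $N$. Over those with $a_N^\dagger=0$, neither depends on $N$, and $k_N^\dagger$ falls weakly with $N$.
\end{corollary}

The fate of a large team depends on whether $\nu(1)$ is finite. For $\theta>-1$, put
\[
\hat r=\frac{\sigma^2\theta^2}{2(\theta-\ln(1+\theta))},
\]
with $\hat r=\sigma^2$ at $\theta=0$.

\begin{corollary}\label{cor:large}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose $\theta>-1$ and $r<\hat r$. Then $a_N^\dagger\to\infty$, and $U_N^\dagger(a)\to\infty$ for every $a\ge0$, as $N\uparrow\widehat N$.
\item[(ii)] In every other case, $a_N^\dagger=0$ for all large $N$, and
$\lim_{N\to\infty}U_N^\dagger(a)<\lim_{N\to\infty}U_N^*(a)$ for every $a\ge0$.
\end{enumerate}
\end{corollary}

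Part (i) presupposes $\widehat N>1$, so that some team satisfies Assumption~\ref{asm}. In part (ii) the assumption may fail for large $N$. The dagger then refers to the smallest root $b$ in Lemma~\ref{lem:char}, which gives the equilibrium selected by Li.

\section{Discussion}

\paragraph*{Larger teams.}
Li notes that uniqueness is not guaranteed once Assumption~\ref{asm} fails. Lemma~\ref{lem:char} reduces this question to counting roots.

\begin{proposition}[Number of Equilibria]\label{prop:count}
Let $\theta>-1$ and $N>\max\{1,\widehat N\}$. The number of symmetric MPE with finite payoffs is two if $r>\hat r$, one if $r=\hat r$, and zero if $r<\hat r$.
\end{proposition}

For example, take $\theta=0$, $\rho=3/8$, and $N\ge4$. Then $G(z)=1+4z^2/3$, and both $1/2$ and $3/2$ are equilibrium stopping thresholds. The payoffs at gap zero are $4/3$ and $4$.

\paragraph*{The two proofs.}
Lemma~\ref{lem:bound} and the four steps of Appendix~\ref{app:char} replace Li's Lemmas 3--5 and 7--9. They also remove the preliminary argument that exploration takes place on an interval, with intensity locally bounded away from zero. The renewal equation in Lemma~\ref{lem:verify} replaces the moment estimate in Li's Lemma 6 and the separate treatment of large teams in Lemma 13. Formula~\eqref{eq:master} replaces Lemmas 10--12. Several of those lemmas also serve Li's analysis of asymmetric equilibria, which we do not revisit.

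\section{Concluding Remarks}

The regularity of equilibrium payoffs in this game has an economic source: waiting is costly, and any player can end the wait herself. Once regularity is known, the symmetric equilibria are the roots of one scalar equation. The two-sided bound uses no regularity of the opponents' strategies, so it may be useful in other games in which players control only the speed of a one-dimensional diffusion.

\appendix
\appendixpage

\section{Explicit Representation of the Symmetric MPE}\label{app:explicit}

The formulas in this appendix follow from Proposition~\ref{prop:sym} and its proof, and are not used elsewhere. Let $\gamma_1<\gamma_2$ solve $\gamma(\gamma-\theta)=1/(N\rho)$, so that
\[
\frac1{\rho N}-p(p+\theta)=-(p+\gamma_1)(p+\gamma_2).
\]
Put $\iota=G'(G^{-1}(N))/N$, and note that integrating the equation of $G$ gives $z=\rho\bigl(G'(z)+\theta(G(z)-1)\bigr)$.

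If $\iota<1$, then
\begin{align*}
a_N^\dagger&=\alpha(\iota\mid N)=\frac1{\gamma_2-\gamma_1}\Bigl(\ln\frac{1+\gamma_2}{\iota+\gamma_2}-\ln\frac{1+\gamma_1}{\iota+\gamma_1}\Bigr),\\
\tilde a_N&=a_N^\dagger+\rho\bigl(N\iota+\theta(N-1)\bigr).
\end{align*}
The first expression with $\iota$ replaced by $0$ is $a_N^*$. Solving $\beta(a,u)=u/N$ with value $N$ and slope $-N\iota$ at $a_N^\dagger$ gives, on $[0,a_N^\dagger]$,
\[
U_N^\dagger(a)=\frac N{\gamma_2-\gamma_1}\Bigl((\gamma_2+\iota)\me^{\gamma_1(a-a_N^\dagger)}-(\gamma_1+\iota)\me^{\gamma_2(a-a_N^\dagger)}\Bigr).
\]
If $\iota\ge1$, then $a_N^\dagger=0$ and $\tilde a_N$ is the first root of $G'=G$. In both cases $U_N^\dagger(a)=G(\tilde a_N-a)$ on $[a_N^\dagger,\tilde a_N]$.

For $\theta=0$, the equations $G=N$ and $G'=G$ are quadratic. For $\theta\neq0$, the respective substitutions $w=-\me^{-\theta z}$ and $w=-(1+\theta)\me^{-\theta z}$ turn them into
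\[
w\me^w=-\me^{-1-(N-1)\rho\theta^2}\qquad\text{and}\qquad w\me^w=-(1+\theta)\me^{-1-\theta+\rho\theta^2},
\]
with $\iota=(1+w)/(N\rho\theta)$ in the first and $\tilde a_N=(1+\theta-\rho\theta^2+w)/\theta$ in the second. The branches are fixed by $(1+w)/\theta>0$ and $(1+w)/\theta\le0$, respectively. These are Li's Lambert-function expressions.

\section{Properties of Payoff Functions}

\subsection{Proof of Lemma~\ref{lem:bound}}

A constant action $\ell>0$ earns at least $1-\ell$, so $u\ge1$. Let $a'<a$. Starting from $a$, the flow payoff is at most $1\le u(a')$ until the gap reaches $a'$, and the continuation payoff at that date is $u(a')$. Hence $u(a)\le u(a')$. In particular, $V$ is bounded.

Suppose a player uses actions $\ell_t$ until the date $\tau\le\infty$ at which the frontier reaches $\xi$, and then returns to the equilibrium strategy. By the strong Markov property and optimality,
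\[
u(a)\ge\E\Bigl[\int_0^\tau r\me^{-rt}(1-\ell_t)\me^{S_{X_t}}\dd t+\me^{-r\tau}V\Bigr].
\]
The variable $V$ depends only on the landscape, so it is defined even when $\tau=\infty$. We may therefore rearrange:
\begin{equation}\label{eq:star}
\E V-u(a)\le\E\int_0^\tau r\me^{-rt}\bigl\{V-(1-\ell_t)\me^{S_{X_t}}\bigr\}\dd t ,
\end{equation}
with equality for the equilibrium actions. The braces are nonnegative, because $V\ge\me^{S_\xi}$. The case of equality thus gives $u(a)\le\E V$. For $\ell_t\equiv1$ we have $\tau\le\xi$, which gives $u(a)\ge\E[\me^{-r\xi}V]$. \qed

\subsection{Verification}

\begin{lemma}[Verification]\label{lem:verify}
Let $b>0$. Let $U\ge1$ be $C^1$ on $\R_+$, $C^2$ on $[0,b]$, and equal to $1$ on $[b,\infty)$, with $U(0)+U'(0)=0$. Set $\beta(b,U)=0$. For actions $\ell_t$ and intensity $K_t$, put
\[
R_t=1-\ell_t+K_t\,\beta(A_{X_t},U)-U(A_{X_t}).
\]
\begin{enumerate}
\item[(i)] If $R_t\le0$, the payoff from gap $a$ is at most $U(a)$.
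\item[(ii)] Let $\ell_t=k(A_{X_t})$ and $K_t=N\ell_t$, where $k$ is a Markov strategy that is positive and continuous on $[0,b)$ and zero elsewhere. If $R_t=0$ from every gap, the payoff function is $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
It\^o's formula holds for $C^1$, piecewise $C^2$ functions and gives
\[
\mathrm{d}\bigl(\me^{S_x}U(A_x)\bigr)=\me^{S_x}\bigl\{r\beta(A_x,U)\dd x+(U+U')(A_x)\dd S_x-\sigma U'(A_x)\dd B_x\bigr\}.
\]
The middle term vanishes, since $S$ increases only when $A=0$. After the time change $x=X_t$, the nonnegative process
\[
Z_t=\me^{-rt+S_{X_t}}U(A_{X_t})+\int_0^t r\me^{-rz}(1-\ell_z)\me^{S_{X_z}}\dd z
\]
is a local martingale plus $\int_0^t r\me^{-rz+S_{X_z}}R_z\dd z$. Under (i) it is a supermartingale by Fatou's lemma. Dropping the first term of $Z_t$ and letting $t\to\infty$ proves (i).

For (ii), let $u\le U$ be the payoff function, and let $\tau\le\infty$ be the date at which $S_{X_t}$ reaches $1$. The gap is zero at that date. Let $c(a)$ be the expected discounted payoff collected before $\tau$, and let $\lambda(a)=\E[\me^{1-r\tau}]$. The process $Z_{t\wedge\tau}$ is a bounded martingale. This fact and the strong Markov property give, respectively,
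\[
U(a)=c(a)+\lambda(a)U(0),\qquad u(a)=c(a)+\lambda(a)u(0).
\]
From gap zero, $A$ reaches $b$ before $S$ reaches $1$ with positive probability. On that event the frontier stays bounded, so $\tau=\infty$ and $\int_0^\infty\ell_t\dd t<\infty$. Hence $c(0)>0$, and the first equation forces $\lambda(0)<1$. Therefore $u(0)=U(0)$, and then $u=U$.
\end{proof}

\section{Equilibrium Characterization}\label{app:char}

\subsection{Proof of Lemma~\ref{lem:char}: Sufficiency}

Define $u$ and $k$ by \eqref{eq:char}. Then $k$ is Lipschitz, and $u(0)+u'(0)=F(b)-F'(b)=0$, so Lemma~\ref{lem:verify} applies with $U=u$. Against opponents who use $k$, an action $\ell$ gives
\[
R=1-\ell+\bigl(\ell+(N-1)k\bigr)\beta(a,u)-u=
\begin{cases}
-\ell,& u=1,\\
0,& 1<u\le N,\\
(1-\ell)(1-u/N),& u>N .
\end{cases}
\]
This is never positive, and it is zero at $\ell=k$. So $k$ earns $u$, and no deviation earns more. \qed

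\subsection{Proof of Lemma~\ref{lem:char}: Necessity}

Let $k$ be a symmetric MPE with finite payoff function $u$. Lemma~\ref{lem:bound} implies
\begin{equation}\label{eq:two}
0\le\E V-u(a)\le r\E[\xi V].
\end{equation}

\paragraph*{Step 1: Smoothness.}
Let $q(a)=\int_0^a\me^{\theta y}\dd y$, so that $\beta(\cdot,q)=0$, and let $g$ be a smooth solution of $\beta(\cdot,g)=1$. Given $0\le a_L<a<a_R$, let $\xi$ be the first exit of the gap from $(a_L,a_R)$. Then $S_\xi=0$ and $V=u(A_\xi)\le u(0)$. Optional stopping gives
\[
\E q(A_\xi)=q(a),\qquad \E g(A_\xi)-g(a)=r\E\xi .
\]
By \eqref{eq:two}, both $h=u$ and $h=u(0)g-u$ satisfy $h(a)\le\E h(A_\xi)$. That is, both are convex functions of the variable $q$.

Their sum is smooth. A convex function can be discontinuous at an endpoint only by exceeding its limit there, so both are continuous at zero. Their right derivatives in $q$ are nondecreasing and add up to a function that is Lipschitz on compact sets, so each has that property too. Thus $u$ is $C^1$ on $[0,\infty)$ and $u'$ is locally Lipschitz.

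\paragraph*{Step 2: Normal reflection.}
From now on, let $\xi$ be the first exit of $Y$ from $(Y_0-\epsilon,Y_0+\epsilon)$, and let $\Delta=Y_\xi-Y_0=\pm\epsilon$. As $\epsilon\to0$, Brownian scaling and Wald's identities give
\begin{equation}\label{eq:wald}
\E[\xi^2]=O(\epsilon^4),\qquad \E\Delta=\mu\E\xi,\qquad \sigma^2\E\xi=\E[(\Delta-\mu\xi)^2]=\epsilon^2+O(\epsilon^3).
\end{equation}
Start from $a=0$. Then $0\le S_\xi\le\epsilon$ and $A_\xi=S_\xi-\Delta$, so
\[
V-u(0)=\bigl(u(0)+u'(0)\bigr)S_\xi-u'(0)\Delta+O(\epsilon^2).
\]
By \eqref{eq:two} and \eqref{eq:wald}, both $\E V-u(0)$ and $\E\Delta$ are $O(\epsilon^2)$. On the other hand, $\E S_\xi\ge\E[\Delta^+]=(\epsilon+\E\Delta)/2$. Hence $u(0)+u'(0)=0$.

\paragraph*{Step 3: Best responses.}
At almost every $a>0$, the derivative $u''(a)$ exists and $k$ is continuous. Fix such a gap and write $\beta=\beta(a,u)$. For $\epsilon<a$ we have $V=u(a-\Delta)$. By Taylor's formula and \eqref{eq:wald}, the left side of \eqref{eq:star} is $(\beta+o(1))\,r\E\xi$.

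Take a constant action $\ell\in(0,1]$ and put $K=\ell+(N-1)k(a)$. Uniformly over paths, $\tau=(1+o(1))\xi/K$, and the braces in \eqref{eq:star} equal $u(a)-1+\ell+o(1)$. Since $\E[\xi^2]=o(\E\xi)$, dividing \eqref{eq:star} by $r\E\xi$ and letting $\epsilon\to0$ gives $\beta\le(u(a)-1+\ell)/K$. Equivalently,
\begin{equation}\label{eq:hjb}
u(a)\ge1+(N-1)k(a)\beta+\ell(\beta-1).
\end{equation}
By continuity this also holds at $\ell=0$. It is an equality at $\ell=k(a)$. Indeed, if $k(a)>0$, the same limit applies to the equilibrium actions. If $k(a)=0$, the frontier never moves and $u(a)=1$.

Thus $k(a)$ maximizes $\ell(\beta-1)$ over $[0,1]$, and there are three cases:
\begin{itemize}
\item $k(a)=0$ and $u(a)=1$;
\item $0<k(a)<1$, $\beta=1$, and $u(a)=1+(N-1)k(a)$;
\item $k(a)=1$, $\beta\ge1$, and $u(a)=N\beta$.
\end{itemize}
In each case $k(a)$ is given by the formula in \eqref{eq:char}. By right-continuity that formula holds at every gap. The three cases also give
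\begin{equation}\label{eq:ode}
\beta(a,u)=\max\{1,u(a)/N\}\qquad\text{on }\{u>1\}.
\end{equation}
This holds at first almost everywhere. It then holds everywhere, because $u'$ is absolutely continuous and the right side is continuous.

\paragraph*{Step 4: The threshold.}
We know that $u\ge1$ is nonincreasing and that $u'(0)=-u(0)<0$. So $\{u>1\}=[0,b)$ for some $b\in(0,\infty]$. On this set $(u'-\theta u)'\ge1/\rho$ by \eqref{eq:ode}, while $u'-\theta u\le|\theta|u(0)$. Hence $b$ is finite. Step 1 gives $u(b)=1$ and $u'(b)=0$, so $z\mapsto u(b-z)$ solves \eqref{eq:ivp} on $[0,b]$ and equals $F$ there. Step 2 now reads $F'(b)=F(b)$. \qed

\section{Cooperative Solution}

The next lemma serves both the planner and the equilibrium. In this appendix only, $F$ denotes the solution of
\[
\rho(F''+\theta F')=f(F),\qquad F(0)=1,\quad F'(0)=0,
\]
where either $f(v)=v/N$ or $f(v)=\max\{1,v/N\}$. In both cases $\me^{\theta z}F'$ increases as long as $F>0$, so $F$ is strictly increasing.

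\begin{lemma}[Logarithmic Derivative]\label{lem:riccati}
Under Assumption~\ref{asm}, the function $P=F'/F$ increases strictly from $0$ to $1$ on a bounded interval $[0,b]$ and exceeds $1$ afterwards. For $p\in[0,1]$, define $z_p$ by $P(z_p)=p$, and put $n(p)=F(z_p)/f(F(z_p))$. Then $n$ is continuous, and
\[
b-z_y=\alpha(y\mid n),\qquad F\bigl((b-a)^+\bigr)=U(a\mid n).
\]
\end{lemma}

\begin{proof}
We have $P(0)=0$ and
\[
P'=\frac{f(F)}{\rho F}-P(P+\theta).
\]
Since $F/f(F)\le N$, it follows that $P'\ge\delta$ whenever $P\in[0,1]$. This proves the first claim and the continuity of $n$. Changing variables from $z$ to $p$ gives $b-z_y=\alpha(y\mid n)$. For $a\le b$, Fubini's theorem gives
\[
\ln F(b-a)=\int_0^{b-a}P(z)\dd z=\int_0^1(b-a-z_y)^+\dd y=\ln U(a\mid n).
\]
For $a>b$, we have $U(a\mid n)=1=F(0)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coop}}

Take $f(v)=v/N$ in Lemma~\ref{lem:riccati}. Then $n\equiv N$ and $b=a_N^*$, and $U=U(\,\cdot\mid N)$ meets the conditions of Lemma~\ref{lem:verify}. With $K=N\ell$, we have $R=(1-\ell)(1-U)$ at gaps below $b$, and $R=-\ell$ at the others. Thus $R\le0$, with equality under the cutoff strategy. \qed

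\section{Symmetric MPE}

\subsection{Proof of Proposition~\ref{prop:sym}}

A symmetric profile earns at most $U_N^*$, which is finite. By Lemma~\ref{lem:riccati}, the equation $F'(b)=F(b)$ has exactly one root. So by Lemma~\ref{lem:char} there is exactly one symmetric MPE. Put
\[
\tilde a_N=b,\qquad a_N^\dagger=\bigl(b-G^{-1}(N)\bigr)^+ .
\]
Since $F=G$ up to level $N$, \eqref{eq:ivp} and \eqref{eq:char} give the stated strategy and the three properties of the payoff. These properties determine a $C^1$ function, by solving backwards from $\tilde a_N$.

It remains to identify $n(p)=\min\{F(z_p),N\}$ with $n_N(p)$. If $F(z_p)\le N$, then $F=G$ on $[0,z_p]$, so $\nu(p)=F(z_p)$. If $F(z_p)>N$, then $G'/G<p$ wherever $G\le N$, so $\nu(p)>N$. In both cases $n(p)=n_N(p)$. Taking $p=1$ also shows that $a_N^\dagger>0$ exactly when $\nu(1)>N$.

Finally, $1\le n_N\le N$, with $n_N(0)=1<N$ and $n_N(1)>1$. Hence \eqref{eq:strict} gives $a_1^*<\tilde a_N<a_N^*$, as well as
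\begin{equation}\label{eq:loss}
U_N^\dagger<U_N^*\quad\text{on }[0,a_N^*).
\end{equation}
\qed

\section{Comparative Statics}

\subsection{Proof of Corollary~\ref{cor:size}}

If $N<N'<\nu(1)$, then $n_N\le n_{N'}$ and the two functions differ at $p=1$. Apply \eqref{eq:master} and \eqref{eq:strict}. If $N\ge\nu(1)$, then $n_N=\nu$, so $\tilde a_N$ and $U_N^\dagger$ do not depend on $N$, and $k_N^\dagger=(U_N^\dagger-1)/(N-1)$. \qed

\subsection{Proof of Corollary~\ref{cor:large}}

We first decide when $\nu(1)$ is finite. Write $G-G'=1-\psi/\rho$, where
\[
\psi(z)=\phi_\theta(z)-\int_0^z\phi_\theta(y)\dd y,\qquad \psi(0)=0,\qquad \psi'=1-(1+\theta)\phi_\theta .
\]
Then $\nu(1)$ is finite exactly when $\psi$ reaches $\rho$. If $\theta\le-1$, it does, since $\psi'\ge1$. If $\theta>-1$, then $\psi$ is maximal where $\phi_\theta=1/(1+\theta)$, that is, at $z=\ln(1+\theta)/\theta$. The maximum is
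\[
\hat\rho=\frac{\theta-\ln(1+\theta)}{\theta^2}=\frac{\sigma^2}{2\hat r},
\]
with $z=1$ and $\hat\rho=1/2$ at $\theta=0$. So $\nu(1)=\infty$ precisely in case (i).

We also need one limit. If $\theta>-1$, monotone convergence gives, for every $y<1$,
\begin{equation}\label{eq:blow}
\alpha(y\mid N)\ \uparrow\ \int_y^1\frac{\mathrm{d}p}{(1-p)(1+\theta+p)}=\infty\qquad\text{as }N\uparrow\widehat N .
\end{equation}

\paragraph*{Case (i).}
Here $G'/G<1$ everywhere. Let $y_0<1$ be its maximum on the compact set $\{G\le\widehat N\}$, and fix $y\in(y_0,1)$. On $[y,1]$ we have $\nu>\widehat N$, so $n_N=N$ there for every $N<\widehat N$. In particular $F(z_y)\ge N$. Therefore
\[
a_N^\dagger\ge b-z_y=\alpha(y\mid N),\qquad \ln U_N^\dagger(a)\ge y\,\bigl(\alpha(y\mid N)-a\bigr),
\]
where the second bound restricts the integral in \eqref{eq:master} to $[0,y]$. Both diverge by \eqref{eq:blow}.

\paragraph*{Case (ii).}
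Let $b$ be the first root of $G'=G$, and let $N\ge\nu(1)=G(b)$. Then $F=G$ on $[0,b]$, so $b$ is the first root of $F'=F$. Whether or not Assumption~\ref{asm} holds, Lemma~\ref{lem:char} gives an equilibrium with $a_N^\dagger=0$ and payoff $G((b-a)^+)$, which does not depend on $N$.

Since $U_N^*(a)$ is nondecreasing in $N$, it suffices to find one $N$ at which it exceeds this payoff. If $\theta>-1$, then $U_N^*(a)\to\infty$ as $N\uparrow\widehat N$, by \eqref{eq:blow}. If $\theta\le-1$, Assumption~\ref{asm} always holds, and
\[
a_N^*\ \uparrow\ \int_0^1\frac{\mathrm{d}p}{p(|\theta|-p)}=\infty\qquad\text{as }N\to\infty .
\]
Choose $N\ge\nu(1)$ with $a_N^*>a$, and apply \eqref{eq:loss}. \qed

\subsection{Proof of Proposition~\ref{prop:count}}

By Lemma~\ref{lem:char}, we must count the zeros of $H=\me^{(1+\theta)z}(F-F')$. We have $H(0)=1$ and
\[
\rho H'=\me^{(1+\theta)z}F\Bigl(\frac1{\widehat N}-\frac1{\min\{F,N\}}\Bigr).
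\]
So $H$ falls strictly while $F<\widehat N$, and afterwards rises strictly to infinity. The same is true with $G$ in place of $F$, which is the case $N=\infty$. The two versions of $H$ agree up to the turning point, so they have the same minimum. Since $G-G'=1-\psi/\rho$, this minimum has the sign of $\rho-\hat\rho$, which is the sign of $\hat r-r$. \qed

\end{document}
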